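\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sarkisov links from Type I centres in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Type I centre on a $\Q$-factorial terminal Fano 3-fold of Picard rank 1 initiates a Sarkisov link to a different Mori fibre space, unless the 3-fold is an anticanonically embedded weighted hypersurface. Hence a quasi-smooth such 3-fold with a Type I centre is birationally rigid if and only if it is a hypersurface.
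\end{abstract}

\maketitle

\section{Introduction}

Every birational map between 3-fold Mori fibre spaces is a composition of Sarkisov links. A Fano 3-fold $X$ that is a Mori fibre space is \emph{birationally rigid} if, up to isomorphism, no other Mori fibre space is birational to it. To disprove rigidity by a link, one has to show both that the link exists and that it does not return to $X$.

For index 1, this problem has been studied one anticanonical codimension at a time. Quasi-smooth hypersurfaces are rigid \cite{CPR,CP}. In codimension 2, the general member is rigid in 19 of the 85 families (see \cite{Oka14,AZ,Oka26}). In codimension 3, Brown and Zucconi \cite{BZ} show that a general Pfaffian Fano 3-fold with a Type I centre is not rigid, and the other Pfaffian families are settled in \cite{AO}. In codimension 4, Brown, Kerber and Reid \cite{BKR} construct families of two kinds with Type I centres, called Tom and Jerry. Campo \cite[Theorem 2.1]{Cam} describes the links from Tom centres on general members of Tom families, and deduces non-rigidity when the Picard rank is 1. Takagi \cite{Tak26} constructs links for general members of seven families with Type II$_2$ centres. There are also superrigid examples in codimension 4, which have no centre of projection \cite{Oka20}. The links in these works are computed from equations, for which no structure theory is available in higher codimension.

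Our Main Theorem \ref{main} gives the link, and non-rigidity, for \emph{every} $\Q$-factorial Fano 3-fold of Picard rank 1 and codimension at least 2 with a Type I centre. It covers Jerry as well as Tom, special and non-quasi-smooth members, and all higher codimensions. It makes no assumption on the index or on torsion in the class group. The bound on the codimension is sharp. The theorem also shows that the bad links envisaged in \cite[Section 3.2]{BKR} occur in Picard rank 1 only for hypersurfaces. The proof uses no equations. Its main step is an inequality between anticanonical degrees, which forces a link returning to $X$ to be symmetric.

In Subsection \ref{end} we identify the last map of the link for both Tom and Jerry, under an explicit condition on the linear terms of the matrix. We do not list the flips, and we do not compute Picard ranks; for the latter see \cite[Section 6]{Cam} and \cite{CD}. In Section \ref{degree} we show that a link from a Type I centre between prime Fano 3-folds raises the anticanonical degree.

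\section{The Main Theorem}

The ground field is $\C$, and Fano 3-folds have terminal singularities. The \emph{codimension} of a Fano 3-fold $X$ is the minimal number of generators of $R(X)=\bigoplus_{m\ge0}H^0(X,-mK_X)$, minus 4. We call $X$ a \emph{hypersurface} if five generators suffice, and \emph{prime} if $\Cl(X)=\Z K_X$.

Let $p\in X$ be a quotient singularity of type $\frac1r(1,a,b)$, where $r=a+b\geq2$ and $a,b$ are coprime. Let $\Phi\colon Y\to X$ be its Kawamata blow-up, with exceptional divisor $E\cong\PP(1,a,b)$.

\begin{definition}
The point $p$ is a \emph{Type I centre} if the restriction map
\[
H^0(Y,-mK_Y)\longrightarrow H^0(E,\cO_E(m))
\]
is surjective for all $m\geq0$. It is an \emph{embedded centre} if this map is surjective for all $m\gg0$.
\end{definition}

The first condition says that the orbinates at $p$ come from global forms of degrees $1,a,b$, which is the definition in \cite[Section 3.2]{BKR}. Tom and Jerry centres are of Type I. The second condition allows the image of $E$ to fail to be projectively normal.

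\begin{theorem}\label{main}
Let $X$ be a $\Q$-factorial Fano 3-fold of Picard rank 1 and of codimension at least 2. Let $p\in X$ be a Type I centre or, more generally, an embedded centre. Then:
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item\label{A} The Kawamata blow-up of $p$ initiates a Sarkisov link. The blow-up is followed by a flop (absent if $-K_Y$ is ample), a possibly empty sequence of flips, and a divisorial contraction or a Mori fibration.
\item\label{B} The Mori fibre space at the end of the link is not isomorphic to $X$.
\item\label{C} $X$ is not birationally rigid.
\end{enumerate}
\end{theorem}

Quasi-smooth hypersurfaces are birationally rigid by \cite{CPR,CP}, so we obtain the following.

\begin{corollary}
A quasi-smooth Fano 3-fold of Picard rank 1 with a Type I centre is birationally rigid if and only if it is a hypersurface.
\end{corollary}

Part of the argument applies to centres of projection of any type.

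\begin{theorem}\label{any}
Let $X$ be a $\Q$-factorial Fano 3-fold of Picard rank 1, and let $p\in X$ be a quotient singularity such that $-K_Y$ is nef and big. Set $d=2/\big(ab(-K_Y)^3\big)$. Then \ref{A}, \ref{B} and \ref{C} hold in each of these cases:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item $d$ is not an integer;
\item $X$ is prime, and the least $m$ with $|-mK_Y-E|\neq\emptyset$ is neither $d$ nor $d/2$.
\end{enumerate}
\end{theorem}

\section{The input data}

\subsection{Construction and notation}
From now on $X$ is $\Q$-factorial of Picard rank 1. Then $Y$ is $\Q$-factorial and terminal of Picard rank 2, and its singular points on $E$ have index less than $r$. Fix a Weil divisor $B=-K_Y$ and set $A=\Phi_*B$. We have $B=\Phi^*A-\frac1rE$, $B|_E=\cO_E(1)$ and $E|_E=\cO_E(-r)$, so
\begin{equation}\label{numbers}
B^2E=\frac1{ab},\qquad BE^2=-\frac r{ab},\qquad A^3-B^3=\frac1{rab}.
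\end{equation}
Locally along $E$, the pair $(Y,E)$ is a quotient of a smooth pair by a group acting freely outside a point. Taking invariants gives, for each Weil divisor $L$, an exact sequence
\begin{equation}\label{restr}
0\to\cO_Y(L-E)\to\cO_Y(L)\to\cO_E(L|_E)\to0,
\end{equation}
where $L|_E\in\Cl(E)=\Z$. Set
\[
R=\bigoplus_m H^0(Y,mB),\qquad I=\bigoplus_m H^0(Y,mB-E),\qquad S=\bigoplus_m H^0(E,\cO_E(m)).
\]
Thus $S$ is a polynomial ring with weights $1,a,b$, and $I$ is the kernel of $R\to S$. For $f\in R_m$ we write $\dv f$ for its divisor of zeros in $|mB|$. For a Type I centre, $x=(x_1,x_2,x_3)$ denotes lifts to $R$ of the generators of $S$, so that $R=\C[x]\oplus I$. Finally, $R(X)_m=\bigcup_k H^0(Y,mB+kE)$.

\subsection{Sections with poles along $E$}
We use Kawamata--Viehweg vanishing for Weil divisors on $Y$: if $L$ is nef and big, then $H^i(K_Y+L)=0$ for $i>0$ and $H^i(-L)=0$ for $i<3$ (see \cite[2.70, 5.25, 5.27]{KM}).

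\begin{lemma}\label{vanish}
Suppose that $B$ is nef and big.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^1(Y,mB+kE+T)=0$ for all $m\in\Z$, all $k\ge0$ and all Weil divisors $T\equiv0$.
\item There is $s\in H^0(Y,rB+E)$ restricting to $1\in H^0(\cO_E)$. In particular $h^0(rA)>h^0(rB)$.
\item If $p$ is of Type I, then $H^0(mB+kE)=\sum_{i=0}^k s^iR_{m-ir}$ for $k\geq0$. Hence $R(X)=R[s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, (i) is the vanishing theorem. The general case follows by induction from \eqref{restr}, since $H^1(E,\cO_E(j))=0$ for all $j$. Part (ii) follows from $H^1(rB)=0$. For (iii), a section of $mB+kE$ has the same restriction to $E$ as $s^kf(x)$ for some polynomial $f$. Subtract this and use induction on $k$.
\end{proof}

For Type I centres, the first assertion of the next lemma is in \cite[Lemma 3.1]{BKR}.

\begin{lemma}\label{big}
If $p$ is an embedded centre, then $B$ is nef. If moreover $B$ is not big, then $X$ is a hypersurface.
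\end{lemma}

\begin{proof}
For $m$ large and divisible, $|mB|$ has no base points on $E$. A curve $\Gamma$ with $B\Gamma<0$ would therefore miss $E$, and then $B\Gamma=A\cdot\Phi_*\Gamma>0$. So $B$ is nef.

Suppose that $B$ is not big, so that $B^3=0$. Then $I=0$, because $(m+r)B=(mB-E)+r\Phi^*A$. The normal domain $R\subset S$ agrees with $S$ in large degrees, so $R=S$. Filter $R(X)$ by the order $k$ of the pole along $E$. By \eqref{restr}, the associated graded ring is a subring $\bigoplus_k\mathfrak a_kz^k$ of $S[z]$, where $\deg z=r$, the $\mathfrak a_k$ are ideals of $S$, and $\mathfrak a_0=S$.

If $j\geq1$ and $m\geq jr$, then $mB+jE-K_Y$ is nef and big, so $mB+jE$ has no higher cohomology. Taking $j=k-1$ shows that $\mathfrak a_k=S$ for $k\ge2$. Taking $j=1$ gives
\[
\dim S_m+\dim(\mathfrak a_1)_{m-r}=\chi(mB+E)=\chi(mB)+\dim S_{m-r}\qquad(m\geq r).
\]
Riemann--Roch \cite[Section 10]{Reid} gives $\chi(mB)=\frac1{12}m(m+1)(2m+1)B^3+O(m)=O(m)$. Hence $\dim(\mathfrak a_1)_m=O(m)$, which forces $\mathfrak a_1=0$. The graded ring is thus $S[z^2,z^3]$. It is generated by five elements, and so is $R(X)$.
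\end{proof}

\subsection{The 2-ray game}\label{game}
Suppose that $B$ is nef and big, and let $\alpha\colon Y\to Z=\operatorname{Proj}R$ be the anticanonical morphism. If $\alpha$ contracts a divisor, we say that $p$ gives a \emph{bad link}.

Otherwise $Z$ is terminal. We flop $\alpha$ if it is not an isomorphism, and run the Minimal Model Program on the remaining extremal ray. This is the 2-ray game of \cite[Section 2.2]{Corti}. It yields a Sarkisov link
\[
X\xleftarrow{\ \Phi\ }Y\dashrightarrow Y'\xrightarrow{\ \Phi'\ }X'
\]
of the shape described in \ref{A}. A prime on a divisor of $Y$ denotes its transform on $Y'$.

If $\Phi'$ is a fibration, the new Mori fibre space $Y'$ has Picard rank 2, so it is not isomorphic to $X$. If $\Phi'$ is divisorial, let $F'$ be its exceptional divisor, $c>0$ its discrepancy and $A'=\Phi'_*B'=-K_{X'}$. Then $E$ and $F$ span the two edges of the effective cone of $Y$, and
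\begin{equation}\label{F}
F\equiv dB-nE,\qquad \Phi'^*A'=B'+cF',\qquad H^0(X',mA')=H^0(Y,mB+\lfloor mc\rfloor F)
\end{equation}
for some positive rational numbers $d,n$ and all $m\geq 0$. If $X'\cong X$, we say that $p$ gives a \emph{self-link}.

\section{Description of the links and proof of the Main Theorem}

Throughout this section $B$ is nef and big. We first describe self-links and bad links for an arbitrary centre, and then exclude both for embedded centres.

\subsection{Self-links}

\begin{lemma}\label{volume}
Suppose that $\Phi'$ is divisorial, with $n=1$ and $c\geq1/r$. Then $A'^3\geq A^3$. If equality holds, then $c=1/r$, $dB^3=2/(ab)$, the link contains no flips, and $\Phi'(F')$ is a point.
\end{lemma}

\begin{proof}
A multiple of $B+cF$ has no fixed components and $B$ is nef, so $(B+cF)FB\geq0$. By \eqref{numbers} we have $F^2B=dFB^2-(d+r)/(ab)$. As $cr\geq1$, this gives
\begin{equation}\label{degF}
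FB^2\geq\frac{c(d+r)}{1+cd}\cdot\frac1{ab}\geq\frac1{ab}.
\end{equation}

Let $W$ be any common resolution of the varieties in the link, and let $N,N'$ be the pull-backs of $B,A'$ to $W$. Both are nef. The coefficient of a prime divisor $G$ in $\Delta=N'-N$ is the difference of discrepancies $a(G,X')-a(G,Y)$. Discrepancies do not decrease under flops, flips and divisorial contractions \cite[3.38]{KM}. So $\Delta$ is effective, and it contains the transform of $F$ with coefficient $c$. Therefore
\[
A'^3-B^3=\Delta(N'^2+N'N+N^2)\geq\Delta N^2\geq cFB^2\geq\frac1{rab}=A^3-B^3 .
\]

Suppose that equality holds. Then $c=1/r$ and $FB^2=1/(ab)$, so $dB^3=(E+F)B^2=2/(ab)$. Moreover $\Delta N'^2=\Delta N'N=0$, and so $\Delta^2N'=0$. Let $H$ be a general member of a large multiple of $N'$. By the Hodge index theorem the effective divisor $\Delta|_H$ is numerically trivial, hence zero. Thus $\Delta$ has finite image in $X'$. In particular $\Phi'(F')$ is a point.

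If there were flips, let $\Gamma\subset Y'$ be a curve created by the last one. It has $K_{Y'}\Gamma>0$, so $\Phi'$ does not contract it. Choose $W$ containing a divisor $G$ with centre $\Gamma$. The flip strictly increases the discrepancy of $G$ \cite[3.38]{KM}, so $G$ is a component of $\Delta$. Its image in $X'$ is a curve, a contradiction.
\end{proof}

\begin{proposition}\label{self}
Suppose that $p$ gives a self-link. Then $Y\dashrightarrow Y'$ is a flop or an isomorphism, and $\Phi'$ is the Kawamata blow-up of a point of type $\frac1r(1,a,b)$. Moreover $F+E\equiv dB$, where $d=2/(abB^3)$ is an integer.
\end{proposition}

\begin{proof}
The group $\Cl(Y)$ is finitely generated of rank 2, and
\[
\Cl(X)/\Z K_X=\Cl(Y)/\langle B,E\rangle,\qquad \Cl(X')/\Z K_{X'}=\Cl(Y)/\langle B,F\rangle .
\]
The order of the second group is $n$ times the order of the first. Since $X'\cong X$, we get $n=1$. Then $F|_E$ has degree $d+r$, so $d\in\Z$.

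If $c<1/r$, then $h^0(rA')=h^0(rB)<h^0(rA)$ by \eqref{F} and Lemma \ref{vanish}(ii), which is absurd. So Lemma \ref{volume} applies, with equality. There are no flips, $p'=\Phi'(F')$ is a point, and $d$ has the stated value.

We now follow the singularities along the link, as in \cite{Cam}. Suppose that $X$ has exactly $k$ points analytically isomorphic to $p$. Then $Y$ has $k-1$ such points. So does $Y'$, because a terminal 3-fold flop preserves the analytic singularities \cite[Theorem 2.4]{Kol}. Hence $X'\setminus\{p'\}$ has at most $k-1$ of them, and $p'$ must be of type $\frac1r(1,a,b)$. The Kawamata blow-up is the only divisorial contraction in the Mori category to such a point \cite{Kaw}.
\end{proof}

\subsection{Bad links}

\begin{proposition}\label{bad}
Suppose that $\alpha$ contracts a prime divisor $F$. Then $d=2/(abB^3)$ is an integer, and $eF+2E\equiv dB$ for a positive integer $e$. For all $m$ we have
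\begin{equation}\label{fixed}
\alpha_*\cO_Y(mB-E)=\alpha_*\cO_Y(mB-E-F).
\end{equation}
If $p$ is an embedded centre, then $e=1$.
\end{proposition}

\begin{proof}
The morphism $\alpha$ contracts a single ray, so $F$ is its whole exceptional locus. A contracted curve $\Gamma$ has $E\Gamma=r\Phi^*A\cdot\Gamma>0$. Such curves cover $F$, which proves \eqref{fixed}.

Since $B|_E$ is ample, $\alpha|_E$ is finite. As $E\cap F$ is a curve, so is $\alpha(F)$. The preimage of a general hyperplane section of $Z$ is a crepant resolution of Du Val singularities. So a general reduced fibre $\ell$ of $F\to\alpha(F)$ is a tree of $(-2)$-curves on a smooth surface inside the smooth locus of $Y$, and $F\ell=\ell^2=-2$.

Set $e=E\ell$. Then $eF+2E$ is trivial on the contracted ray, so $eF+2E\equiv dB$ for some $d$. Restricting to $E$ shows that $d\in\Z$. Multiplying by $B^2$ gives $dB^3=2/(ab)$.

If $p$ is embedded, then $\alpha|_E$ is a closed immersion. So the scheme $E\cap\ell$ has length 1, that is, $e=1$.
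\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
By Subsection \ref{game}, the conclusions hold unless $p$ gives a self-link or a bad link. In both cases $d\in\Z$, which proves (i).

If $X$ is prime, then $\Cl(Y)=\Z B\oplus\Z E$. For a self-link, $F\sim dB-E$ spans an edge of the effective cone, so $I$ starts in degree $d$. For a bad link, $e$ divides 2. By \eqref{fixed}, $I_m\cong H^0((m-d)B+E)$ if $e=1$, and $I_m\cong H^0((m-d/2)B)$ if $e=2$. So $I$ starts in degree $d$ or $d/2$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{big} and Subsection \ref{game}, parts \ref{A} and \ref{B} follow from the next proposition. Part \ref{C} is a consequence of these two.

\begin{proposition}\label{hyp}
If an embedded centre gives a self-link or a bad link, then $X$ is a hypersurface.
\end{proposition}

\begin{proof}
Set $G=F$ for a self-link and $G=F+E$ for a bad link. By Propositions \ref{self} and \ref{bad},
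\[
G+E\sim dB+T,\qquad G|_E=\cO_E(d+r),
\]
where $d$ is a positive integer and $T\equiv0$. Let $J=\bigoplus_mH^0(mB-G)\subset R$.

\smallskip
\emph{Step 1: $p$ is of Type I.} Put $\cI_m=\alpha_*\cO_Y(mB-E)$. The sequence
\[
0\to\cI_m\to\alpha_*\cO_Y(mB)\to\alpha_*\cO_E(m)\to0
\]
is exact. Indeed, after twisting by a large Cartier multiple of $-K_Z$, the last sheaf is globally generated, and its sections lift because $p$ is embedded. So it suffices to prove that $H^1(Z,\cI_m)=0$.

For a bad link, \eqref{fixed} gives $\cI_m\cong\alpha_*\cO_Y((m-d)B+E-T)$. The Leray spectral sequence embeds $H^1(Z,\cI_m)$ in $H^1(Y,(m-d)B+E-T)$, which vanishes by Lemma \ref{vanish}(i).

For a self-link, $B'$ is nef and big, and both $Y$ and $Y'$ map to $Z$ without contracting a divisor. So $\cI_m$ is also the direct image of $\cO_{Y'}(mB'-E')$. Hence $H^1(Z,\cI_m)$ embeds in $H^1(Y',(m-d)B'+F'-T')$. This vanishes by Lemma \ref{vanish}(i) applied to the Kawamata blow-up $\Phi'$.

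\smallskip
\emph{Step 2: $R=\C[x]\oplus J$.} For a bad link, $J=I$ by \eqref{fixed}, and we are done.

For a self-link, restriction to $F'\cong\PP(1,a,b)$ embeds $R/J$ in a polynomial ring $S'$ with weights $1,a,b$. A nonzero form $f(x)\in J$ restricts to a nonzero form on $E$ vanishing on $F|_E$, so it has degree at least $d+r$. Thus $\C[x]\to S'$ is injective in degrees at most $r$. By dimension count it is bijective in these degrees, and they contain the generators of $S'$. So $\C[x]\to S'$ is an isomorphism, which proves the claim.

\smallskip
\emph{Step 3: $T\sim0$.} Apply \eqref{restr} to $mB-G$, and use $H^1((m-d)B-T)=0$. Together with Step 2 this gives
\begin{equation}\label{hilb}
h^0(mB)-h^0((m-d)B-T)=\dim S_m+\dim S_{m-d-r}
\end{equation}
for all $m$. For $m\gg0$ this reads
\[
\chi(mB)-\chi((m-d)B-T)=\chi(\cO_E(m))+\chi(\cO_E(m-d-r)).
\]
Each term is a quasi-polynomial function of $m\in\Z$, so the last identity holds for every $m$.

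Take $m=d-1$. By vanishing and \eqref{hilb}, $\chi((d-1)B)=\dim S_{d-1}=\chi(\cO_E(d-1))$. What remains is $-\chi(K_Y-T)=\chi(K_E)=1$. By vanishing and duality, the left-hand side is $h^0(T)$. So $T\sim0$.

\smallskip
\emph{Step 4: the generators.} By Step 3 there is $y\in R_d$ with $\dv y=G+E$. Lemma \ref{vanish}(iii) gives
\begin{equation}\label{J}
J=y\cdot\bigoplus_mH^0(mB+E)=yR+ysR .
\end{equation}
So $R=\C[x]+yR+ysR$, and $R\subset\C[x,y,s]$ by induction on the degree. Therefore $R(X)=R[s]$ is generated by $x_1,x_2,x_3,y,s$.
\end{proof}

\subsection{The end of the link for Tom and Jerry}\label{end}
Let $X$ be prime of codimension 4, with a Type I centre $p$. Suppose, as in \cite{BKR}, that $R$ is the quotient of $\C[x,y_1,\dots,y_4]$ by the Pfaffians of a graded skew-symmetric $5\times5$ matrix $M=(m_{ij})$ without constant terms. Here $I=(y_1,\dots,y_4)$ and $\deg y_j=d_j$. Suppose also that $M$ is in one of the two formats below. For an entry in $(y_1,\dots,y_4)$, write $m_{ij}^\circ$ for its linear part, which is a linear form in the $y_j$.

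\begin{itemize}
\item \emph{Tom}: $m_{ij}\in(y_1,\dots,y_4)$ for $i,j\geq2$. We call $M$ \emph{non-degenerate} if
\[
m_{23}^\circ m_{45}^\circ-m_{24}^\circ m_{35}^\circ+m_{25}^\circ m_{34}^\circ\neq0.
\]
\item \emph{Jerry}: $m_{1j},m_{2j}\in(y_1,\dots,y_4)$ for all $j$. We call $M$ \emph{non-degenerate} if $m_{12}^\circ$ and the $2\times2$ minors of $(m^\circ_{ij})_{i\leq2,\,j\geq3}$ cut out a set of dimension at most 2 in $\C^4$.
\end{itemize}

Let $\cC=\bigoplus_{m,k}H^0(mB+kE)$ be the Cox ring of $Y$. We call $k$ the $E$-degree. Let $t\in\cC$ be the equation of $E$, and write $y_j=t\tilde y_j$; this is the bi-grading used in \cite{BZ,Cam}. In the Jerry case we have the equations
\begin{equation}\label{pivot}
m_{12}m_{kl}=m_{1k}m_{2l}-m_{1l}m_{2k}\qquad(3\leq k<l\leq5).
\end{equation}
These $m_{kl}$ do not all vanish on $E$, as $Z$ is normal. So the pivot $m_{12}$ vanishes twice on $E$, as noted in \cite{BKR}, and we write $m_{12}=t^2w$.

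Let $\cC_0\subset\cC$ be generated by $t,s,x$, the $\tilde y_j$ and, for Jerry, $w$. Among the $\tilde y_j$ and $w$, choose a minimal subset $\mathcal Y$ that generates $\cC_0$ together with $t,s,x$. It has at least four elements, because setting $t=1$ gives generators of $R(X)$. Give $\tilde y_j$ the \emph{slope} $d_j$, and $w$ the slope $\frac12\deg m_{12}$.

\begin{theorem}\label{TJ}
Suppose that $M$ is non-degenerate, and let $\sigma_1\leq\sigma_2\leq\cdots$ be the slopes of the elements of $\mathcal Y$. Then $\Phi'$ is as follows:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item $\sigma_1<\sigma_2<\sigma_3$: a divisorial contraction to a point;
\item $\sigma_1<\sigma_2=\sigma_3$: a divisorial contraction to a curve;
\item $\sigma_1=\sigma_2<\sigma_3$: a del Pezzo fibration;
\item $\sigma_1=\sigma_2=\sigma_3$: a conic bundle.
\end{enumerate}
\end{theorem}

For Tom the slopes are the ideal weights $d_j$, and the list agrees with the last maps in the eight cases of \cite[Theorem 2.1]{Cam}. We have not checked non-degeneracy through the tables of \cite{BKR}. Theorem \ref{main} does not need it.

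\begin{proof}
We first show that $\cC$ is integral over $\cC_0$. Both rings have dimension 5, and $\cC[t^{-1}]=\cC_0[t^{-1}]$ because $R(X)=R[s]$. Consider the scheme $V=\{t=0\}\subset\operatorname{Spec}\cC_0$, of pure dimension 4.

Since $s\tilde y_j\in R$, we have relations $s\tilde y_j=g_j(x)$ on $V$. Some $g_j$ is nonzero, because some generator of $I$ vanishes simply on $E$. Dividing the Pfaffians by $t$ gives $P(x)\tilde y=0$ on $V$, where $P(x)$ is their Jacobian matrix with respect to the $y_j$ at $(x,0)$.

Since $Z$ is terminal, the cone $\operatorname{Spec}R$ is, away from its vertex, \'etale locally the product of a line with a Gorenstein terminal 3-fold. Such a 3-fold has isolated hypersurface singularities. So $\dim\ker P(x)\leq2$ for $x\neq0$, and $\dim\ker P(x)=1$ outside a curve in $\C^3$. In particular $P(x)\neq0$ for $x\neq0$. In the Jerry case some $m_{kl}(x,0)$ with $k,l\geq3$ is then nonzero, and \eqref{pivot} expresses $w$ in terms of $x$ and $\tilde y$.

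We divide $V$ into four parts.
\begin{itemize}
\item Where $s=0$ and $x\neq0$, the point $x$ lies on a surface $g_j=0$. The dimension is at most $\max(2+1,1+2)=3$.
\item Where $s=0$ and $x=0$, the forms in the definition of non-degeneracy vanish at $\tilde y$. The dimension is at most 3.
\item Where $s\neq0$ and $x=0$, we have $\tilde y=0$. The dimension is at most 2.
\item Where $s\neq0$ and $x\neq0$, the functions $x,s$ embed $V$ in $\C^4$.
\end{itemize}
So $V$ is irreducible and generically reduced. The local ring of $\cC_0$ along $V$ is thus a discrete valuation ring. It is dominated by $\cC_{(t)}$, since $x,s$ are algebraically independent in $\cC/(t)$, and so it equals $\cC_{(t)}$. Hence elements of $\cC$ have no poles on the normalisation of $\operatorname{Spec}\cC_0$, which proves integrality.

It follows that $\sigma_1B-E$ spans the second edge of the effective cone. Moreover, the part of $\cC$ on this edge is integral over the ring generated by the elements of $\mathcal Y$ of slope $\sigma_1$. Two elements of $\mathcal Y$ of equal slope have equal classes, or classes in ratio 2. If they were algebraically dependent, factorising a homogeneous relation would make one a polynomial in the other, against minimality. This proves (iii).

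In case (iv), $\Phi'$ is again a fibration, and two of the generators have the primitive class $\sigma_1B-E$. If the base were $\PP^1$, this moving class would be the class of a fibre. The third generator would then be a polynomial in those two. So the base is a surface.

Now let $\sigma_1<\sigma_2$, and let $u\in\mathcal Y$ have slope $\sigma_1$. Then $\Phi'$ is divisorial, and $u$ is an equation of $F$ or of $2F$. By Lemma \ref{vanish}(iii), every element of $\cC$ of $E$-degree at least $-1$ lies in $\cC_0$. This has two consequences. First, $u$ is not a square, so it is the equation of $F$. Second, if an element of $E$-degree $-1$ or $-2$ is divisible by $u$, then the quotient lies in $\cC_0$. By minimality, the generators of slope $\sigma_2$ are therefore nonzero and pairwise algebraically independent in $\cC/(u)$.

By integrality, every section of a positive multiple of $\sigma B-E$ with $\sigma<\sigma_2$ vanishes on $F$. So $\Phi'^*A'$ is proportional to $\sigma_2B'-E'$, and $\Phi'(F')$ is Proj of the part of $\cC/(u)$ on this ray. That ring is integral over the subring generated by the elements of $\mathcal Y$ of slope $\sigma_2$. This gives (i) and (ii).
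\end{proof}

\section{Examples}

\subsection{Sharpness of the hypotheses}
All three exceptional behaviours occur for hypersurfaces. The $\frac12(1,1,1)$ point of a quasi-smooth
\[
X_5=\{s^2y+sf_3(x,y)+f_5(x,y)=0\}\subset\PP(1^4,2)
\]
is of Type I. For general $f_3$ it gives a self-link, the quadratic involution of \cite{CPR}. For $f_3=0$ it gives a bad link, as $\alpha$ contracts $\{y=f_5=0\}$. The $\frac12(1,1,1)$ point of $X_{12}\subset\PP(1^3,4,6)$ is of Type I and has $B^3=0$.

In Theorem \ref{main} one cannot replace ``embedded'' by ``$-K_Y$ is nef and big''. The quadratic involutions in codimension 2 of \cite[Section 5.1]{Oka14} are counterexamples.

\subsection{Tom and Jerry for \#20652}
Here $X\subset\PP(1^5,2^3)$, the ideal weights are $(2,2,1,1)$, and $M$ has one row of degree 1, all other entries having degree 2. We take general members of the two families of Picard rank 1 listed in \cite[Section 1]{BKR}, and assume that $\Cl(X)$ has no torsion.

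For Tom, the six linear parts are general forms in $y_1,y_2$, so $M$ is non-degenerate. The slopes are $(1,1,2,2)$, and $\Phi'$ is a del Pezzo fibration, as in \cite[Section 5.2]{Cam}.

For Jerry, the pivot can be taken to be $y_1$. Modulo $y_1$, one of the minors is a nonzero multiple of $y_2^2$, so $M$ is non-degenerate. Now $\tilde y_1=tw$, the slopes are $(1,1,1,2)$, and $\Phi'$ is a conic bundle. These two families are Nos.~5.4 and 4.1 of \cite{Tak02}.

\section{The degree of the endpoint}\label{degree}

For prime Fano 3-folds, part \ref{B} has a quantitative form.

\begin{theorem}\label{increase}
Let $X$ be a prime Fano 3-fold of codimension at least 2 with a Type I centre $p$. If the link from $p$ ends with a prime Fano 3-fold $X'$, then $(-K_{X'})^3>(-K_X)^3$.
\end{theorem}

This applies, for example, to the Tom links in Theorem \ref{TJ}(i) and (ii), where $F\sim d_jB-E$ for some $j$.

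As $X$ and $X'$ are prime, $F\sim dB-E$. Choose $y\in R_d$ with $\dv y=E+F$. The elements $x_1,x_2,x_3,y$ are algebraically independent, because the $x_i$ are independent modulo $I$ and $0\neq y\in I$. The next proof adapts the Koszul complex proof of Skoda's theorem \cite[Section 9.6]{Laz}.

\begin{lemma}\label{new}
Some homogeneous element of $R$ of degree at most $d+r$ is not in $\C[x,y]$.
\end{lemma}

\begin{proof}
Call the four elements $z_i$ and their degrees $e_i$, so that $\sum e_i=d+r+1$. The divisor $\dv x_1$ is prime because $X$ is prime. It is not a component of $\dv x_2$, since $x_1$ does not divide $x_2$ in $S$.

Take a log resolution $\mu\colon W\to Y$ on which the $z_i$ define a morphism $\pi\colon W\to\PP=\PP(1,a,b,d)$. It is generically finite. We can write $\mu^*B=L+\Lambda$, where $L\sim_\Q\pi^*\cO(1)$ and $\Lambda$ is $\mu$-exceptional, so that the $\Q$-divisors $D_i=\mu^*\dv z_i-e_i\Lambda$ are effective and have no common point. Choose $K_W$ with $\mu_*K_W=-B$, and set
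\[
\cN_m=\cO_W\big(K_W+\lceil\mu^*B+mL\rceil\big).
\]
Then $H^0(\cN_m)\subset R_m$. By Kawamata--Viehweg vanishing, $\cN_m$ has no higher cohomology for $m\geq0$.

Multiplication by $z_i$ maps $\cN_m$ to $\cN_{m+e_i}$, and is an isomorphism away from $D_i$. So the Koszul complex
\[
0\to\cN_{m-d-r-1}\to\cdots\to\bigoplus_i\cN_{m-e_i}\to\cN_m\to0
\]
is exact. For $m>d+r$ it stays exact on global sections. If the lemma fails, induction on $m$ therefore gives $H^0(\cN_m)\subset\C[x,y]$ for all $m\geq0$.

For divisible $m$ we have $\cN_m\cong\cO_W(\Theta)\otimes\pi^*\cO(m)$, where $\Theta=\lceil K_W-\mu^*K_Y\rceil$. Since $Y$ is terminal, $\Theta$ is effective and contains every $\mu$-exceptional divisor. Comparing sections for large $m$ shows that the inclusion $\cO_\PP\subset\pi_*\cO_W(\Theta)$ is an equality. So $\pi$ is birational and contracts every $\mu$-exceptional divisor. Then $K_\PP=\pi_*K_W\sim_\Q-\pi_*L$ has degree $-1$. But $\PP$ is well formed, so this degree is $-(d+r+1)$, a contradiction.
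\end{proof}

\begin{proof}[Proof of Theorem \ref{increase}]
Take $v\in R\setminus\C[x,y]$ of least degree $m$, so that $m\leq d+r$. After subtracting a polynomial in $x$, we may assume that $v\in I$. By minimality $v$ is not divisible by $y$, so it does not vanish on $F$. Thus $v/y\in H^0(X',(m-d)A')$ has a pole along $F$, and \eqref{F} gives $(m-d)c\geq1$. Hence $c\geq1/r$, and $A'^3\geq A^3$ by Lemma \ref{volume}.

Suppose that equality holds. Then $c=1/r$, $m=d+r$ and $B^3=2/(abd)$. There are no flips, so $Y'$ maps to $Z$, and $\Phi'(F')$ is a point. The divisor of $v$ on $Y'$ is $E'+H$, where $H\equiv r\Phi'^*A'$ does not contain $F'$. So $H\cap F'=\emptyset$, and the common zeros of $y$ and $v$ on $Z$ lie in $\alpha(E)$. The $x_i$ have no common zero there. Hence $R$ is finite over its subring $\bar R=\C[x,y,v]$.

Let $f$ be the irreducible relation between $x,y,v$. Reducing modulo $I$ shows that $f(x,0,v)=v^if_1(x,v)$, with $i\geq1$ and $f_1(x,0)\neq0$. The element $f_1(x,v)$ vanishes on $F$, so restricting to $E$ gives $\deg f_1\geq d+r$. Thus $\deg f\geq2(d+r)$. On the other hand,
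\[
\frac2{abd}=B^3=\operatorname{rank}_{\bar R}R\cdot\frac{\deg f}{abd(d+r)}.
\]
So the rank is 1 and $\deg f=2(d+r)$. The canonical modules are $\omega_R=R(-1)$ and $\omega_{\bar R}=\bar R(-1)$. As the extension is finite and birational, $\omega_R$ embeds in $\omega_{\bar R}$. Comparing dimensions gives $R=\bar R$. We can now write
\[
f=\lambda v^2+v\,g(x,y)+y\,q(x,y),\qquad\lambda\in\C,\quad g(x,0)\neq0.
\]

If $\lambda\neq0$, then $\lambda v+g$ vanishes on $F$. As in \eqref{J}, it lies in $yR_r+\C\,ys$. Since $R_r\subset\C[x,y]$, we get $v\in\C[x,y,s]$. Then $X$ is a hypersurface, which is excluded.

If $\lambda=0$, then $U=\{g+yq=0\}\subset\C^4$ is a cover of the chart $\{v\neq0\}$ of $Z$, \'etale in codimension 1. So $U$ is terminal, and it contains the origin. For a terminal hypersurface point and any primitive vector of positive weights, the sum of the weights exceeds the weighted order of the equation by more than 1 \cite[Theorem 4.6]{Reid}. For the weights $(1,a,b,d)$ the difference is $(d+r+1)-(d+r)=1$, a contradiction.
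\end{proof}

\end{document}
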